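# A short proof of the structure theorem for rational parameter rays of the Mandelbrot set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Douady–Hubbard theorem on rational parameter rays in full, including the identification of the two rays that land at each parabolic parameter. The main new step shows that the angle of a periodic parameter ray is characteristic at its landing point. We pull back the dynamic ray through the escaping critical value to obtain $n$ disjoint chords, and compare the shortest chord with a narrowest sector. The proof needs only textbook dynamics and the uniformization of the complement of the Mandelbrot set.

## 1. Introduction

Let $f_c(z)=z^2+c$, with filled Julia set $K_c$, and let $M$ be the Mandelbrot set. Angles lie in $\mathbb R/\mathbb Z$. Under doubling, a rational angle has a preperiod $l\ge0$ and an exact period $n\ge 1$. It is *periodic* if $l=0$ and *preperiodic* if $l>0$. A parameter $c$ is *parabolic* if $f_c$ has a cycle whose multiplier is a root of unity. It is *Misiurewicz* if $c$ is eventually periodic under $f_c$ but not periodic.

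For parabolic $c$, let $U_1$ be the Fatou component containing the critical value. The *characteristic point* $z_1\in\partial U_1$ is the parabolic point that attracts $U_1$ under the first return map. The dynamic rays landing at $z_1$ cut the plane into sectors. The rays bounding the sector that contains $U_1$ are the *characteristic rays*. There are two of them unless only one ray lands at $z_1$, and the proof will show that this exception occurs only for $c=1/4$.

**Theorem** (Douady–Hubbard; in the form of [S, Theorem 1.1]).

1. *Every parameter ray at a periodic angle $\theta$ lands at a parabolic parameter. For that parameter, the dynamic ray at angle $\theta$ lands on the parabolic cycle and is one of its two characteristic rays.*
2. *Every parabolic parameter is the landing point of exactly two parameter rays at periodic angles. These angles are its characteristic angles.*
3. *Every parameter ray at a preperiodic angle $\theta$ lands at a Misiurewicz parameter. For that parameter, the dynamic ray at angle $\theta$ lands at the critical value.*
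4. *Every Misiurewicz parameter is the landing point of a finite, nonzero number of parameter rays at preperiodic angles. These are exactly the angles of the dynamic rays landing at its critical value.*

As in [S], the ray landing at $c=1/4$ is counted twice, with angles $0$ and $1$.

### Previous proofs

The hard part of the theorem is to decide which rays land at a given parabolic parameter.

- Douady and Hubbard [DH] perturb the parabolic point and analyse its Fatou coordinates.
- Schleicher [S] shows that at most two periodic rays land there, and then counts. For the bound he uses local connectivity of parabolic Julia sets, parabolic Hubbard trees, an orbit separation lemma, the classification of how rays at a cycle are permuted, and kneading sequences, with an induction on the period.
- Milnor [M2] proves the periodic case by showing that at least two rays land, and then counting. He uses the classification of orbit portraits, their wakes, and a deformation of parabolic maps that preserves the portrait.
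- Eberlein, Mukherjee and Schleicher [EMS] combine the last two approaches with a monodromy argument. They avoid counting and treat $z^d+c$.
- Petersen and Ryd [PR] give an elementary analytic proof that rational parameter rays land, by taking limits of the dynamic ray through the critical value. Related limits are studied in [D] and [PZ]. To my knowledge this method has not been used to single out the characteristic angles or to prove part 2.

### What is new

The theorem is classical, and the contribution is a simpler proof. We keep Schleicher's plan of proving "at most two" and then counting. However, we obtain "at most two" directly, for one ray at a time, in §§4–5. Apart from the count, none of the tools in the first four items above is used.

The new step is the chord argument of §5. Two further steps simplify known ones:

- Lemma 4 is a short computation that replaces local connectivity. It is close to the observation in [PZ] that a limit arc joining two different fixed points requires two critical points in its basin.
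- Lemma 8 reduces Schleicher's kneading argument for preperiodic rays to the parity of an integer.

The remaining ideas are known, and we give their proofs in full. Lemma 1 is Schleicher's count. Lemma 2 and the argument for part 4 go back to [DH]; see also [GM]. Lemma 5 is the method of [PR], phrased with Montel's theorem. The fact that a narrowest sector contains the critical value is from [T] and [M2]. Unlike [EMS], we treat only degree two.

## 2. Standard background

Besides classical function theory and plane topology, we use three groups of facts. None of them concerns the landing of parameter rays.

**(A) Coordinates** ([M1, §9], [CG, Ch. VIII], [DH]). The potential
$$G_c(z)=\lim_{m\to\infty} 2^{-m}\log^+|f_c^m(z)|$$
is continuous in $(c,z)$, vanishes exactly on $K_c$, and satisfies $G_c\circ f_c=2G_c$. It tends to $\infty$ with $z$, locally uniformly in $c$.

Let $\varphi_c$ be the Böttcher coordinate, and put $\psi_c(w)=\varphi_c^{-1}(e^w)$ for $\operatorname{Re}w>G_c(0)$. This map is holomorphic in $(c,w)$ and parametrizes $\{G_c>G_c(0)\}$ bijectively modulo $2\pi i$. It satisfies
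$$G_c(\psi_c(w))=\operatorname{Re}w,\qquad f_c(\psi_c(w))=\psi_c(2w),$$
and $e^{-w}\psi_c(w)\to1$ as $\operatorname{Re}w\to\infty$, locally uniformly in $c$. The *dynamic ray* $R_c(\theta)$ is the curve
$$r_{c,\theta}(s)=\psi_c(s+2\pi i\theta),\qquad s>G_c(0).$$

The map $\Phi(c)=\varphi_c(c)$ is a conformal isomorphism from $\mathbb C\setminus M$ to $\mathbb C\setminus\overline{\mathbb D}$, with $\Phi(c)\sim c$ at infinity. The *parameter ray* at angle $\theta$ is $c_\theta(t)=\Phi^{-1}(e^{t+2\pi i\theta})$, $t>0$. Thus
$$c=c_\theta(t)\iff G_c(0)=t/2\ \text{ and }\ r_{c,\theta}(t)=c. \tag{1}$$

**(B) Dynamic rays** ([M1, §18]). For $c\in M$, every rational dynamic ray lands, and a periodic ray lands at a repelling or parabolic periodic point. Each such point is the landing point of a finite, nonzero number of rays, all periodic. If the point has period $k$ and its multiplier is a primitive $q$-th root of unity, these rays have period $kq$.

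**(C) Fatou theory** ([M1, §§8–16]). If $c$ is Misiurewicz, its orbit ends in a repelling cycle.

If $c$ is parabolic, there is exactly one parabolic cycle. With $k,q$ as in (B), call $n=kq$ the *ray period* of $c$. The periodic bounded Fatou components form a single cycle $U_1,\dots,U_n$, with $c\in U_1$. They are simply connected, and $f_c^n:U_j\to U_j$ is proper of degree two. Its orbits converge through an attracting petal to $z_j=f_c^{j-1}(z_1)\in\partial U_j$. Indices are taken modulo $n$, and the $z_j$ need not be distinct.

## 3. Rational parameter rays land

Let $\nu_n$ be the number of angles of exact period $n$ in $[0,1]$, counting both $0$ and $1$. Then $\sum_{d\mid n}\nu_d=2^n$.

**Lemma 1.** *There are at most $\nu_n/2$ parabolic parameters of ray period $n$.*

*Proof.* Let $E$ be the set of $c$ for which $f_c^n(z)-z$ has a multiple root. It is finite, since the discriminant is a polynomial in $c$ that is nonzero at $c=0$. For $c\notin E$ and $d\mid n$, the map $f_c^d$ has $2^d$ distinct fixed points. Hence $f_c$ has $\nu_n/n$ cycles of exact period $n$. Put
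$$D(c)=\prod(1-\lambda),$$
where $\lambda$ runs over the multipliers of these cycles. This function is holomorphic and nonzero on $\mathbb C\setminus E$.

Periodic points satisfy $|z|\le1+\sqrt{|c|}$, because $|f_c(z)|>|z|$ for larger $z$. So $|\lambda|\le(2+2\sqrt{|c|})^n$, and $|D(c)|\le \mathrm{const}\cdot(1+|c|)^{\nu_n/2}$. Therefore $D$ extends to a nonzero polynomial of degree at most $\nu_n/2$.

Let $c_0$ have ray period $n$, with a parabolic point $z$ of period $k$. For $c\notin E$ near $c_0$, at least two fixed points of $f_c^n$ lie near $z$. If one of them has period $d<n$, then $k\mid d$ and $(f_{c_0}^d)'(z)\ne1$. It is then the only fixed point of $f_c^d$ near $z$, and so it is the only fixed point of $f_c^k$ near $z$. Thus at most one has period less than $n$, and another has exact period $n$. The multiplier of the latter tends to $1$ as $c\to c_0$, so $D(c_0)=0$. ∎

**Lemma 2.** *Let $c_0\in M$, and let $\theta$ have preperiod $l$ and period $n$. Suppose the landing point $y$ of $R_{c_0}(\theta)$ has an orbit that avoids $0$ and ends in a repelling cycle. Then there are a disk $V$ about $c_0$ and a continuous map $\Gamma_\theta:V\times[0,\infty)\to\mathbb C$, holomorphic in $c$, such that:*

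- *$G_c(\Gamma_\theta(c,s))=s$;*
- *$\Gamma_\theta(c,s)=r_{c,\theta}(s)$ whenever $s>G_c(0)$;*
- *$f_c^l(\Gamma_\theta(c,0))$ is fixed by $f_c^n$.*

*Proof.* Suppose first that $l=0$. Choose small disks $\Delta$ about $y$ and $V$ about $c_0$ such that, for $c\in V$, the map $f_c^n$ is injective on $\Delta$ and has a uniformly contracting inverse branch $b_c:\overline\Delta\to\Delta$. Choose $\sigma>0$ with $r_{c_0,\theta}((0,2^n\sigma])\subset\Delta$. Shrink $V$ so that $G_c(0)<\sigma$ and $r_{c,\theta}([\sigma,2^n\sigma])\subset\Delta$. Define
$$\Gamma_\theta(c,s)=r_{c,\theta}(s)\quad(s\ge\sigma),\qquad \Gamma_\theta(c,s)=b_c\bigl(\Gamma_\theta(c,2^ns)\bigr)\quad(0<s\le\sigma).$$
The definitions agree at $\sigma$. As $s\to0$, $\Gamma_\theta(c,s)$ converges uniformly to the fixed point of $b_c$, which we take as $\Gamma_\theta(c,0)$. The first and third properties are immediate. The second follows from uniqueness of path lifting, since $f_c^n$ has no critical point of potential greater than $G_c(0)$.

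If $l>0$, take $\sigma$ and then $V$ small. Use $r_{c,\theta}(s)$ for $s\ge\sigma$. For $s\le\sigma$, apply to $\Gamma_{2^l\theta}(c,2^ls)$ the local inverse of $f_c^l$ with values near $y$. ∎

Suppose that a rational parameter ray $c_\theta(t)$ lands at $c_0$. We shall study the set
$$X=\bigcap_{\varepsilon>0}\overline{\{\,r_{c_\theta(t),\theta}(s):0<t\le s\le\varepsilon\,\}}. \tag{2}$$
It is a nested intersection of compact connected sets, so it is compact and connected. It lies in $K_{c_0}$ by continuity of the potential. Taking $s=t$ shows that $X$ contains the critical value $c_0$. Letting first $t\to0$ and then $s\to0$ shows that $X$ contains the landing point of $R_{c_0}(\theta)$.

**Lemma 3.** *Let $\theta$ have preperiod $l\ge 0$ and period $n$. The parameter ray at angle $\theta$ lands at some $c_0$, and one of the following holds:*

*(a) $c_0$ is parabolic of ray period $n$;*

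*(b) $l>0$, $c_0$ is Misiurewicz, and $R_{c_0}(\theta)$ lands at $c_0$.*

*Proof.* Let $c_0\in M$ be an accumulation point of $c=c_\theta(t)$ as $t\to0$, and let $y$ be the landing point of $R_{c_0}(2^l\theta)$. If $y$ is parabolic, then $c_0$ has ray period $n$ by (B). If $y$ is repelling, then (1) and Lemma 2 give $f_c^l(c)=\Gamma_{2^l\theta}(c,2^lt)$ for $c$ near $c_0$. In the limit, $f_{c_0}^l(c_0)=y$. So $c_0$ is a root of the nonzero polynomial $f_c^{l+n}(c)-f_c^l(c)$.

By Lemma 1, the accumulation set is therefore finite. It is also nonempty and connected, so the ray lands.

In the repelling case, $c_0$ is not periodic, since a cycle through the critical value contains $0$. Hence $l>0$ and $c_0$ is Misiurewicz. Lemma 2 also gives $f_{c_0}^l(X)=\{y\}$. Thus $X$ is finite and connected, so $X=\{c_0\}$, and $R_{c_0}(\theta)$ lands at $c_0$. ∎

## 4. The dynamic ray lands at the characteristic point

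In §§4–5, $\theta$ is periodic of period $n$, and its parameter ray lands at $c_0$. By Lemma 3, $c_0$ is parabolic of ray period $n$. Write $f=f_{c_0}$, $F=f^n$, $K=K_{c_0}$ and $J=\partial K$. Let $d_j$ be the hyperbolic distance in $U_j$.

**Lemma 4.** *For $C>0$, let $P_j=\{x\in U_j:d_j(x,F(x))\le C\}$. Then $P_j\cup\{z_j\}$ is compact.*

*Proof.* On an attracting petal, $F$ is conjugate to a map $\zeta\mapsto\zeta+1+o(1)$ of a right half-plane. By the Schwarz–Pick lemma,
$$d_j(F^m(x),F^{m+1}(x))\to0\qquad(x\in U_j). \tag{3}$$

Identify $U_j$ conformally with the upper half-plane $\mathbb H$, with the Denjoy–Wolff point of $F$ at $\infty$. Then $F$ becomes a proper self-map $B$ of degree two that fixes $\infty$. After a real affine change of coordinate,
$$B(w)=aw+b-1/w,\qquad a>0,\quad b\in\mathbb R.$$
Along an orbit $w_m\to\infty$ we have $\operatorname{Im}w_{m+1}=(a+|w_m|^{-2})\operatorname{Im}w_m$, so (3) forces $a=1$. If $b\ne0$, then $w_{m+1}-w_m\to b$ and $\sum|w_m|^{-2}<\infty$. So $\operatorname{Im}w_m$ is bounded, again contradicting (3).

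Hence $B(w)=w-1/w$, and
$$\sinh\frac{d_{\mathbb H}(w,B(w))}2=\frac{|w-B(w)|}{2\sqrt{\operatorname{Im}w\,\operatorname{Im}B(w)}}=\frac1{2\operatorname{Im}w\,\sqrt{1+|w|^2}}.$$
Thus $P_j$ corresponds to $Q=\{w:\operatorname{Im}w\,\sqrt{1+|w|^2}\ge\varepsilon\}$ for some $\varepsilon>0$.

For $\rho\ge\varepsilon$, the set $Q\cap\{|w|\le\rho\}$ is compact in $\mathbb H$. The set $Q\cap\{|w|\ge\rho\}$ is connected, because it is a union of circular arcs meeting $i[\rho,\infty)$ and contains that half-line. So $\overline{P_j}\cap\partial U_j$ is a nested intersection of compact connected sets, and is connected.

As $x\in P_j$ approaches $\partial U_j$, the bound $d_j(x,F(x))\le C$ forces $|F(x)-x|\to0$, by Koebe's estimate for the hyperbolic metric. Hence $\overline{P_j}\cap\partial U_j$ consists of fixed points of $F$, and so has at most one point. By (3), it contains $z_j$. ∎

**Lemma 5.** *(a) $X\cap J=\{z_1\}$. In particular, $R_{c_0}(\theta)$ lands at $z_1$.*

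*(b) As $t\to0$ with $t\le s\le2^nt$, every limit point of $r_{c_\theta(t),\theta}(s)$ lies in $U_1$.*

*Proof.* Let $x\in X$. Write $x=\lim r_{c_m,\theta}(s_m)$, where $c_m=c_\theta(t_m)$ and $t_m\le s_m\to0$. Since $G_{c_m}(0)=t_m/2$, the maps
$$h_m(w)=\psi_{c_m}(s_mw+2\pi i\theta)$$
are all defined on $H=\{\operatorname{Re}w>1/2\}$. The potential of $h_m(w)$ is $s_m\operatorname{Re}w$, which tends to $0$ locally uniformly. By Montel's theorem, a subsequence converges to a holomorphic map $h:H\to K$, and
$$h(1)=x,\qquad h(2^n)=F(x).$$

If $h$ is constant, then $F(x)=x$. Otherwise $h(H)$ is open and connected, so it lies in a bounded Fatou component. This component contains both $x$ and $F(x)$, so it is some $U_j$. By Schwarz–Pick, $x\in P_j$ with $C=d_H(1,2^n)$.

Thus $X$ is covered by the finitely many sets
$$\{z\}\cup\bigcup_{j:\,z_j=z}P_j,\qquad\text{where } F(z)=z.$$
These sets are pairwise disjoint, and they are compact by Lemma 4. Since $X$ is connected and contains $c_0\in U_1$, it lies in the set with $z=z_1$. As $X$ contains the landing point of $R_{c_0}(\theta)$, this proves (a).

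For (b), take $s_m=t_m$. Then $h(1)=c_0$, so $h(H)\subset U_1$. The limit points in question belong to $h([1,2^n])$ for such maps $h$. ∎

## 5. The dynamic ray is characteristic

Put $\theta_j=2^{j-1}\theta$. By Lemma 5, $R_{c_0}(\theta_j)$ lands at $z_j$. If only one ray lands at $z_1$, it is characteristic by definition. So assume in this section that at least two rays land at $z_1$, and hence at every $z_j$.

A *sector at $z_j$* is a component of the complement of $z_j$ and all the rays landing there. Its *arc* is the open arc of angles of the rays it contains. Its *width* is the length of that arc.

**Lemma 6.** *There are preperiodic angles $\eta_1,\dots,\eta_n$ such that:*

*(i) the $n$ chords $\theta_j\eta_j$ of the unit circle are pairwise disjoint;*

*(ii) a sector at any point of the parabolic cycle contains $U_j$ if and only if its arc contains $\eta_j$.*

*Proof.* **The chords.** Let $c=c_\theta(t)$ and $g=f_c$. Put
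$$\gamma=r_{c,\theta}([t,\infty)),\qquad\delta=r_{c,\theta}([t,2^nt]).$$
The arc $\gamma$ joins the critical value $c$ to infinity, and
$$\gamma=\delta\cup g^n(\gamma),\qquad g^d(\gamma)\cap\gamma=\emptyset\quad(0<d<n). \tag{4}$$
Its preimage is a *line*, that is, a simple curve with both ends at infinity:
$$L_n=g^{-1}(\gamma)=g^{n-1}(\gamma)\ \cup\ g^{-1}(\delta)\ \cup\ \bigl(-g^{n-1}(\gamma)\bigr).$$

By (4), $L_n$ contains none of the points $g^d(0)$ with $0<d<n$. So for $1\le j\le n$ it contains no critical value of $g^{n-j}$. Let $L_j$ be the component of $g^{-(n-j)}(L_n)$ that contains $g^{j-1}(\gamma)$. It is a line, mapped homeomorphically onto $L_n$. These lines are pairwise disjoint: if $x\in L_i\cap L_j$ with $i<j$, then $g^{n+1-j}(x)$ and its image under $g^{j-i}$ both lie in $\gamma$, contrary to (4).

The point $g^{j-1}(c)$ divides $L_j$ into two closed halves. One is $g^{j-1}(\gamma)$, which has angle $\theta_j$. Call the other $A_j$. Then
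$$g^{n-j}(A_j)=g^{-1}(\delta)\cup\bigl(-g^{n-1}(\gamma)\bigr). \tag{5}$$
So the part of $A_j$ above potential $2^{j-1}t$ lies on a single ray $R_c(\eta_j)$, where $2^{n-j}\eta_j=\theta_n+\frac12$. The angle $\eta_j$ has preperiod exactly $n-j+1$. Hence the $2n$ angles $\theta_j,\eta_j$ are distinct, and (i) follows from the disjointness of the lines.

There are finitely many possibilities for $(\eta_1,\dots,\eta_n)$. We fix one that occurs along a sequence $t\to0$, and keep $t$ in that sequence.

**Their position.** Let $Y$ be the union of the parabolic cycle of $f$ and all the rays of $f$ landing on it. This is a closed set. We claim that $A_j\cap Y=\emptyset$ for small $t$.

Suppose instead that $x_t\in A_j\cap Y$ along a subsequence. The $x_t$ are bounded, because $A_j$ tends to infinity in the direction $\eta_j$, uniformly in $t$, while the finitely many rays in $Y$ have periodic angles. So we may assume $x_t\to x\in Y$. If $x\notin K$, then $x\in R_{c_0}(\eta_j)$, but this ray is disjoint from $Y$. Hence $x$ lies on the parabolic cycle, and so does $x'=f^{n-j}(x)$.

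By (5), there are two possibilities.

- The point $x'$ is a limit of points of $g^{-1}(\delta)$. Then $f(x')\in U_1$ by Lemma 5(b), which is false.
- We have $x'=-f^{n-1}(x'')$ for some $x''\in X$. Then $x''\in J$, so Lemma 5(a) gives $x''=z_1$ and $x'=-z_n$. But $-z_n$ is not on the cycle, since $z_n\neq0$ and $f$ is injective on the cycle.

This proves the claim. For small $t$, the starting point $g^{j-1}(c)$ of $A_j$ is close to $f^{j-1}(c_0)$, so it lies in $U_j$. Thus $A_j$ runs from $U_j$ to infinity in the direction $\eta_j$ without meeting the boundary of any sector. This proves (ii). ∎

For example, $\theta=\frac17$ gives the chords $\{\frac17,\frac{15}{56}\}$, $\{\frac27,\frac{15}{28}\}$ and $\{\frac47,\frac1{14}\}$.

**Proposition 7.** *The ray $R_{c_0}(\theta)$ is characteristic.*

*Proof.* Choose a shortest chord $\theta_i\eta_i$, and let $I$ be an open arc of length at most $1/2$ that it cuts off. Then $I$ contains no $\eta_m$, for otherwise the chord $\theta_m\eta_m$ would have both ends in $I$ and would be shorter. We assume that $I$ runs counterclockwise from $\theta_i$; the clockwise case is symmetric.

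For each $j$, let $S_j$ be the sector at $z_j$ whose arc runs counterclockwise from $\theta_j$. Near $z_j$, the map $f$ is an orientation-preserving homeomorphism that matches the rays at $z_j$ with those at $z_{j+1}$. So it takes $S_j$ to $S_{j+1}$ near their vertices. Since $U_m$ has points arbitrarily close to $z_m$, it follows that
$$U_m\subset S_j\ \text{ and }\ z_m=z_j\quad\Longrightarrow\quad U_{m+p}\subset S_{j+p}\ \text{ for all }p. \tag{6}$$

If $c_0\notin S_{j+1}$, then $f$ has an inverse branch on $\overline{S_{j+1}}$ taking $z_{j+1}$ to $z_j$. This branch maps $S_{j+1}$ onto $S_j$, so $S_j$ has half the width of $S_{j+1}$. Consequently a narrowest sector $S_k$ among $S_1,\dots,S_n$ contains $c_0$. It therefore contains $U_1$.

Suppose that the arc of $S_i$ is contained in $I$. By Lemma 6(ii), $S_i$ then contains no $U_m$. So $z_k\ne z_1$ by (6). As $z_1\in\overline{U_1}\subset\overline{S_k}$, the point $z_1$ lies in the open sector $S_k$, and so does the ray $R_{c_0}(\theta_1)$. Thus the arc of $S_k$ contains $\theta_1$. By Lemma 6(ii), it also contains $\eta_1$. Since $\theta_i\eta_i$ is a shortest chord,
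$$\operatorname{width}(S_k)>|I|\ge\operatorname{width}(S_i).$$
This contradicts the choice of $k$.

So the arc of $S_i$ is not contained in $I$. Both arcs start at $\theta_i$, so the arc of $S_i$ contains $\eta_i$. Lemma 6(ii) gives $U_i\subset S_i$, and (6) gives $U_1\subset S_1$. The ray $R_{c_0}(\theta)$ bounds $S_1$, so it is characteristic. ∎

## 6. Proof of the theorem

**Parts 1 and 2.** The only parameter of ray period $1$ is $1/4$, so Lemmas 3 and 5 settle the case $n=1$.

Let $n\ge2$. By Lemma 3, each of the $\nu_n$ parameter rays of period $n$ lands at a parabolic parameter of ray period $n$, and no periodic ray of another period lands at such a parameter. By Proposition 7, each such parameter receives only rays at its characteristic angles, hence at most two. By Lemma 1, there are at most $\nu_n/2$ such parameters. So each receives exactly two. In particular it has two distinct characteristic angles, and these are the angles of the two rays. ∎

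**Part 3** follows from Lemma 3 and the next lemma.

**Lemma 8.** *A parameter ray at a preperiodic angle does not land at a parabolic parameter.*

*Proof.* Suppose that $\theta\in(0,1)$ has preperiod $l\ge1$ and that its ray lands at a parabolic parameter $c_0$. Of the two periodic angles in $[0,1]$ whose rays land at $c_0$, let $\alpha$ be one nearest to $\theta$. Let $I\subset(0,1)$ be the open interval between $\alpha$ and $\theta$. No periodic ray with angle in $I$ lands at $c_0$.

Let $\beta\in I$ be periodic. By parts 1 and 2, its ray lands together with exactly one other periodic ray, whose angle $\beta'$ has the same period. These two rays and their landing point form a line. It is disjoint from the line formed by $c_0$ and the rays at angles $\alpha$ and $\theta$. Hence $\beta'\in I$.

So for every $k\geq 1$, the angles in $I$ of period dividing $k$ come in pairs. Equivalently, the open interval $(2^k-1)I$ contains an even number of integers.

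Let $m$ be a common multiple of the periods of $\alpha$ and $\theta$. Passing from $k=l$ to $k=l+m$ moves the endpoints of that interval by
$$2^l(2^m-1)\alpha\qquad\text{and}\qquad 2^l(2^m-1)\theta.$$
The first number is an even integer. The second is an odd integer, because $\theta=a/(2^lb)$ with $a,b$ odd and $b\mid 2^m-1$. So the number of integers in the interval changes parity, a contradiction. ∎

**Part 4.** Let $c_0$ be Misiurewicz. Its orbit avoids $0$, so some iterate of $f_{c_0}$ is a local homeomorphism taking $c_0$ to a repelling periodic point. By (B), a finite, nonzero number of dynamic rays land at $c_0$. Their angles are rational, and they are preperiodic because $c_0$ is not periodic. By part 3, any preperiodic parameter ray landing at $c_0$ has one of these angles.

Conversely, let $\theta$ be one of them, with preperiod $l$ and period $n$. Using Lemma 2, put
$$u_s(c)=\Gamma_\theta(c,s)-c\qquad(c\in V).$$
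Then $u_0(c_0)=0$. Also $u_0\not\equiv0$, since each of its zeros is a root of $f_c^{l+n}(c)-f_c^l(c)$. By Hurwitz's theorem, any given neighbourhood of $c_0$ contains a zero $c$ of $u_s$ once $s>0$ is small enough.

At such a zero, $G_c(c)=s$. So $G_c(0)=s/2$, and $c=\Gamma_\theta(c,s)=r_{c,\theta}(s)$. By (1), $c=c_\theta(s)$. Hence $c_\theta(s)\to c_0$ as $s\to0$. ∎

## References

[CG] L. Carleson and T. Gamelin, *Complex Dynamics*, Springer, 1993.

[D] A. Deniz, Convergence of rays with rational argument in hyperbolic components, *Nonlinearity* 28 (2015), 3845–3871; arXiv:1406.5469.

[DH] A. Douady and J. H. Hubbard, *Étude dynamique des polynômes complexes*, I and II, Publ. Math. Orsay, 1984–85.

[EMS] D. Eberlein, S. Mukherjee and D. Schleicher, Rational parameter rays of the Multibrot sets, arXiv:1410.6729.

[GM] L. Goldberg and J. Milnor, Fixed points of polynomial maps II: Fixed point portraits, *Ann. Sci. École Norm. Sup.* 26 (1993), 51–98.

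[M1] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[M2] J. Milnor, Periodic orbits, external rays and the Mandelbrot set: an expository account, *Astérisque* 261 (2000), 277–333; arXiv:math/9905169.

[PR] C. L. Petersen and G. Ryd, Convergence of rational rays in parameter spaces, in *The Mandelbrot Set, Theme and Variations*, London Math. Soc. Lecture Note Ser. 274, Cambridge University Press, 2000.

[PZ] C. L. Petersen and S. Zakeri, Hausdorff limits of external rays: the topological picture, arXiv:2309.01027.

[S] D. Schleicher, Rational parameter rays of the Mandelbrot set, *Astérisque* 261 (2000), 405–443; arXiv:math/9711213.

[T] W. Thurston, On the geometry and dynamics of iterated rational maps, in *Complex Dynamics: Families and Friends*, A K Peters, 2009.
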